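\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Uniqueness for the water wave scattering problem with floating elastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns time-harmonic water waves in the presence of thin floating elastic plates with free edges. The depth is finite or infinite, and there is no dissipation. In two dimensions, a single plate is shown to have no trapped mode at any frequency, whatever its length, mass, and rigidity. Its scattering problem is therefore always well-posed. The statement fails for two plates, for which trapped modes are constructed. In three dimensions, trapped modes are excluded for floes and for polynyas of arbitrary shape, size, and number, in an explicit frequency range that does not depend on the geometry.
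\end{abstract}

\section{Introduction}

A thin elastic plate of negligible draft is the basic model for sea ice and for very large floating structures \cite{S07}. Scattering of water waves by such plates has been computed for a floe in two dimensions \cite{MS94}, for floes of arbitrary shape \cite{M02}, and for polynyas, which are openings in an ice sheet \cite{BW10,AGHNR}. The scattered wave is determined by the incident wave only if there is no trapped mode, that is, no free oscillation of finite energy. Such a mode corresponds to an eigenvalue embedded in the continuous spectrum.

For rigid bodies, this uniqueness question goes back to John \cite{J50}. He excluded trapped modes under a geometric condition, at all frequencies for a fixed body and at sufficiently high frequencies for a freely floating one. McIver \cite{M96} showed that some fixed structures do trap waves, and examples with freely floating bodies are given in \cite{PE08}. We refer to \cite{KMV} for the classical theory, to \cite{K15} for further uniqueness theorems for freely floating bodies under frequency restrictions, and to \cite{MOT} for recent results on a fixed obstacle.

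Less is known for elastic plates. Hazard and Meylan \cite{HM} developed the spectral theory of the two-dimensional plate on water of finite depth, and Hazard and Loret \cite{HL} studied its resonances. In three dimensions, the polynya problem was reduced to Fredholm integral equations in \cite{AGHNR}, where part of the analysis assumes dissipation. A complete ice cover of smoothly varying thickness was treated in \cite{AHNR}. To our knowledge, it has remained open whether a single floating plate can trap a wave, even in two dimensions. John's energy inequality does not decide this, since the elastic and hydrostatic energies of the plate enter it with the wrong sign.

In this paper, we settle the two-dimensional question. One plate never traps a wave (Theorem \ref{one}), whereas two identical plates can (Theorem \ref{two}). In three dimensions, we exclude trapped modes for floes and polynyas of any shape in an explicit range of frequencies (Theorem \ref{three}). For sea ice one meter thick on deep water, this range contains all periods above $2.7$ seconds. The method is to remove the propagating waves, both in open water and under the plate, and to study the remaining problem, which involves only modified Helmholtz resolvents. The first removal uses John's auxiliary function \cite{J50}. The idea of reducing uniqueness to an evanescent problem is familiar for plates in vacuum \cite{BH20}. In two dimensions, we show that a Laplace transform of the reduced unknown has exactly one positive zero, and this zero provides a test function that gives a contradiction.

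Section \ref{S2} describes the model, and Section \ref{S3} relates well-posedness to trapped modes. The evanescent problem is derived in Section \ref{S4}. Sections \ref{S5} and \ref{S6} treat two and three dimensions, respectively. Section \ref{S7} states what remains open.

\section{Problem formulation}\label{S2}

The water occupies $\R^d\times(-h,0)$, where $d\in\{1,2\}$ and $0<h\le\infty$. Thus $d=1$ is the two-dimensional problem. The plates cover an open set $P\subset\R^d$ with compact Lipschitz boundary. Let $\phi$ and $w$ be the surface values of the velocity potential and of its vertical derivative. Write $L=-\Delta$ on $\R^d$. For a function $F(t)$, the operator $F(L)$ is the Fourier multiplier with symbol $F(|\xi|^2)$. The potential is harmonic, and its vertical derivative vanishes at the bottom, so
\[
w=G(L)\phi,\qquad G(t)=\sqrt t\,\tanh(h\sqrt t),
\]
with $G(t)=\sqrt t$ if $h=\infty$. At the angular frequency $\omega>0$, the surface conditions are
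\[
w=K\phi\quad\text{in }\R^d\setminus\overline P,\qquad
\beta\Delta^2w+(1-\sigma)w=K\phi\quad\text{in }P .
\]
Here $K=\omega^2/g$, $\beta=D/(\rho g)>0$, and $\sigma=m\omega^2/(\rho g)\ge0$. The constants $g$, $\rho$, $D$, and $m$ are the gravitational acceleration, the water density, the flexural rigidity, and the mass of the plate per unit area.

The edges are free. This is the natural boundary condition for the form
\[
a(w,v)=\int_P\big(\nu\,\Delta w\,\Delta\bar v+(1-\nu)\nabla^2w:\nabla^2\bar v\big)\dd x,
\]
where $0\le\nu<1$ is the Poisson ratio. For $d=1$, the form is $\int_Pw''\bar v''\dd x$. Let $p=w-K\phi$, and let $(\cdot,\cdot)_P$ be the inner product of $L^2(P)$. The surface conditions say that $p=0$ outside $P$, that $w|_P\in H^2(P)$, and that
\begin{equation}\label{plate}
\beta a(w,v)-\sigma(w,v)_P+(p,v)_P=0\qquad\forall\,v\in H^2(P).
\end{equation}
A \emph{trapped mode} is a nonzero $\phi\in H^1(\R^d)$ for which $w=G(L)\phi$ and $p=w-K\phi$ have these three properties. The requirement $\phi\in H^1(\R^d)$ only says that $\phi$ and $w$ are square integrable.

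The wavenumbers $k>0$ in open water and $\kappa>0$ under the plate are defined by
\begin{equation}\label{disp}
G(k^2)=K,\qquad(\beta\kappa^4+1-\sigma)G(\kappa^2)=K .
\end{equation}
They exist and are unique, since $G$ increases from $0$ to $\infty$ and $\beta t^2+1-\sigma-K/G(t)$ increases from $-\infty$ to $\infty$. We put $\lambda=(\sigma/\beta)^{1/4}$ and $R_s=(L+s^2)^{-1}$ for $s>0$. The Fourier transform is unitary. Functions in $L^2(P)$ are extended by zero when a multiplier acts on them.

\section{The variational problem}\label{S3}

We first recall how the surface Green function splits into a propagating part and evanescent parts.

\begin{lemma}\label{green}
There are a constant $c_*>0$ and a positive measure $\mu$ on $(0,\infty)$, with infinite support and $\int s^{-2}\dd\mu<\infty$, such that
\[
\frac1{G(t)-K}=\frac{c_*}{t-k^2}+\int\frac{\dd\mu(s)}{t+s^2},\qquad t\ge0,\ t\ne k^2 .
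\]
\end{lemma}

\begin{proof}
If $h=\infty$, then $k=K$, and we take $c_*=2K$ and ${\rm d}\mu=\frac2\pi s^2(s^2+K^2)^{-1}{\rm d}s$. The integral then equals $(\sqrt t+K)^{-1}$.

If $h<\infty$, consider $-{\rm d}^2/{\rm d}z^2$ on $(-h,0)$ with $y'(-h)=0$ and $y'(0)=Ky(0)$. Its eigenvalues are $-k^2$ and $k_j^2$, $j\ge1$, where the $k_j$ are the positive roots of $k_j\tan k_jh=-K$. Let $y_0,y_1,\dots$ be real normalized eigenfunctions. None of them vanishes at $0$. The solution of $-y''+ty=0$ with $y'(-h)=0$ and $y'(0)-Ky(0)=1$ has $y(0)=1/(G(t)-K)$. Its eigenfunction expansion converges in $H^1(-h,0)$ and gives the formula with $c_*=y_0(0)^2$ and $\mu=\sum_{j\ge1}y_j(0)^2\delta_{k_j}$.
\end{proof}

Let $P$ be bounded, and let $R_+=(L-k^2-{\rm i}0)^{-1}$ be the outgoing Helmholtz resolvent. The outgoing wave generated by $p\in L^2(P)$ is
\[
\mathcal Gp=c_*R_+p+\int R_sp\dd\mu(s).
\]
Given an incident wave $\phi^i$, such as a plane wave of wavenumber $k$, the total field is $\phi=\phi^i+\mathcal Gp$. The scattering problem is to find $(w,p)\in H^2(P)\times L^2(P)$ satisfying \eqref{plate} and
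\begin{equation}\label{scat}
w-p-K\mathcal Gp=K\phi^i\quad\text{in }P .
\end{equation}

\begin{lemma}\label{fred}
Let $P$ be bounded. If $(w,p)\neq0$ solves \eqref{plate} and \eqref{scat} with $\phi^i=0$, then $\mathcal Gp$ is a trapped mode. If there is no trapped mode, then the scattering problem is well-posed: it has a unique solution, and
\[
\|w\|_{H^2(P)}+\|p\|_{L^2(P)}\le C\|\phi^i\|_{L^2(P)}
\]
with $C$ independent of $\phi^i$.
\end{lemma}

\begin{proof}
Let $\phi^i=0$. Taking $v=w$ in \eqref{plate} shows that $(w,p)_P$ is real. Hence $\Im(\mathcal Gp,p)_P=0$ by \eqref{scat}. This quantity is a positive multiple of $\int_{|\xi|=k}|\hat p|^2$, so the smooth function $\hat p$ vanishes on $|\xi|=k$. Consequently $\phi=\mathcal Gp$ has the Fourier transform $\hat p/(G-K)$ and lies in $H^1(\R^d)$. It satisfies $G(L)\phi=p+K\phi$, which equals $w$ in $P$. Since $p\ne0$ by \eqref{scat}, $\phi$ is a trapped mode.

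The scattering problem is associated with the sesquilinear form
\[
\beta a(w,v)-\sigma(w,v)_P+(p,v)_P+(p-w+K\mathcal Gp,q)_P .
\]
For $(v,q)=(w,p)$, its real part is $\beta a(w,w)-\sigma\|w\|^2+\|p\|^2+K\Re(\mathcal Gp,p)_P$. The integral in Lemma \ref{green} is bounded and is $O(t^{-1/2})$ at infinity. Thus $\mathcal G$ maps $L^2(P)$ to $H^1(P)$ and is compact on $L^2(P)$. The form is therefore a compact perturbation of a coercive one, and the Fredholm alternative gives the second assertion.
\end{proof}

\section{The evanescent problem}\label{S4}

Define, with the removable singularities filled in,
\[
W(t)=\frac{(t-k^2)G(t)}{G(t)-K},\qquad X(t)=\frac{W(t)-W(\kappa^2)}{t-\kappa^2},
\]
and set
\[
c_1=W(\kappa^2),\quad c_0=\beta^{-1}+\kappa^2c_1,\quad Y(t)=c_0-\lambda^4X(t),\quad X_0=X(0),\quad Y_0=Y(0).
\]
It follows from $W(0)=0$ and \eqref{disp} that
\begin{equation}\label{const}
c_1=\kappa^2X_0,\qquad c_1(\beta\kappa^4-\sigma)=k^2-\kappa^2,\qquad Y_0=\frac{k^2}{\beta\kappa^2}.
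\end{equation}

\begin{lemma}\label{symbol}
There is a positive measure $\chi$ on $(0,\infty)$, with infinite support and $\int s^{-2}\dd\chi<\infty$, such that
\begin{equation}\label{X}
X(t)=1+\int\frac{\dd\chi(s)}{t+s^2}.
\end{equation}
Moreover, $1\le X(t)\le X_0\le1+k/\kappa$ and $Y(t)\ge Y_0>0$ for $t\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{green}, $W(t)=t-k^2+Kc_*+K\int\frac{t-k^2}{t+s^2}\dd\mu(s)$. This gives \eqref{X} with ${\rm d}\chi=K\frac{s^2+k^2}{s^2+\kappa^2}{\rm d}\mu$. Only the upper bound for $X_0$ remains. Since $G(x^2)/x$ is nondecreasing, we have for $0<x\ne k$
\[
\frac{W(x^2)}{x(x+k)}=\frac{1-k/x}{1-K/G(x^2)}\le1 .
\]
The bound follows by letting $x\to\kappa$.
\end{proof}

We use Rellich's lemma in the following form (cf.\ \cite{CK}). Let $U\subset\R^d$ be open, with bounded complement and no bounded component. Then every $L^2(U)$ solution of a Helmholtz equation with positive wavenumber vanishes in $U$. For $d=1$ this is elementary.

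\begin{lemma}\label{reduce}
Suppose that $P$ is bounded, that $\R^d\setminus\overline P$ has no bounded component, and that there is a trapped mode. Then there is a nonzero $b\in L^2(P)$ such that $u=X(L)b$ satisfies $u|_P\in H^2(P)$ and
\begin{equation}\label{red}
a(u,v)+c_1(b,Lv)_P+c_0(b,v)_P-\lambda^4(u,v)_P=0\qquad\forall\,v\in H^2(P).
\end{equation}
\end{lemma}

\begin{proof}
The function $\hat p=(G-K)\hat\phi$ is smooth and $\hat\phi\in L^2$, so $\hat p=0$ on $|\xi|=k$. Hence $\hat\psi=\hat p/(|\xi|^2-k^2)$ defines a nonzero $\psi\in H^2(\R^d)$ with
\[
p=(L-k^2)\psi,\qquad w=W(L)\psi .
\]
This is John's weighted vertical average of the potential. By Rellich's lemma, $\psi=0$ outside $P$, and therefore $\psi\in H^2_0(P)$.

Let $b=(L-\kappa^2)\psi$. Then $b\ne0$ and $u=X(L)b=w-c_1\psi$, so $u|_P\in H^2(P)$. Since $\psi\in H_0^2(P)$, integration by parts gives
\[
a(\psi,v)=(L\psi,Lv)_P=(b,Lv)_P+\kappa^2(b,v)_P+\kappa^4(\psi,v)_P .
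\]
Substitute $w=u+c_1\psi$ and $p=b+(\kappa^2-k^2)\psi$ into \eqref{plate}. The coefficient of $(\psi,v)_P$ is $c_1(\beta\kappa^4-\sigma)+\kappa^2-k^2$, which vanishes by \eqref{const}. Division by $\beta$ yields \eqref{red}.
\end{proof}

\section{The two-dimensional problem}\label{S5}

In this section $d=1$. We prove an inequality for the resolvents $R_s$, apply it to a single plate, and then turn to a pair of plates.

\subsection{A resolvent inequality}

All functions in this subsection are real and have one fixed parity. We write $(u,v)=\int_0^1uv\dd x$ and $\langle u,v\rangle=\int_0^\infty uv\dd x$. For $j=0,1,2$, let $V_j$ consist of the functions of that parity in $H^j_0(-1,1)$, extended by zero. For $s\ge0$, define $e_s$ on $(-1,1)$ and $f_s=e_s'(1)$ by
\[
e_s=\frac{\cosh sx}{\cosh s},\ \ f_s=s\tanh s\ \ \text{(even case)},\qquad
e_s=\frac{\sinh sx}{\sinh s},\ \ f_s=s\coth s\ \ \text{(odd case)}.
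\]
In the odd case, $e_0=x$ and $f_0=1$. For $y\in H^2(-1,1)$, Green's formula reads
\begin{equation}\label{G1}
((L+s^2)y,e_s)=f_sy(1)-y'(1).
\end{equation}
Let $b\in V_0$, $s>0$, and $r\ge0$. Since $R_sb$ is a multiple of $e^{-sx}$ for $x\ge1$, formula \eqref{G1} gives
\begin{gather}
R_sb(x)=\frac{(b,e_s)}{s+f_s}\,e^{-s(x-1)}\quad\text{for }x\ge1,\label{G2}\\
((L+r^2)R_sb,e_r)=\frac{s+f_r}{s+f_s}\,(b,e_s).\label{G3}
\end{gather}
Fix $\tau>0$ and put $N_s=1/(e_s,e_\tau)>0$. By \eqref{G1},
\begin{equation}\label{N}
N_s(f_s-f_\tau)=s^2-\tau^2 .
\end{equation}

\begin{lemma}\label{elem}
For every $s>0$,
\[
N_s\le N_0+s,\qquad N_s-N_0+s\le N_s\,\frac{s+f_s}{s+f_\tau}.
\]
\end{lemma}

\begin{proof}
Let $F(s)=f_s-f_0$. This function is strictly increasing, and $N_0F(\tau)=\tau^2$. By \eqref{N},
\[
(N_0+s-N_s)(F(\tau)-F(s))=sQ(s),\qquad Q(s)=F(\tau)+s-(s+N_0)\frac{F(s)}s .
\]
Since $Q(\tau)=0$, the first inequality follows once we show that $Q'=1-F'-N_0(F/s)'\le0$. In the even case, $N_0=\tau\coth\tau\ge1$ and
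\[
1-F'\le1-\tanh s\le1-\tanh^2s=(F/s)'.
\]
In the odd case, $e_\tau\le x$ on $(0,1)$, so $N_0\ge3$, and
\[
1-F'=\frac{s-\frac12(1-e^{-2s})}{\sinh^2s}\le\frac{s^2}{\sinh^2s}\le3\Big(\frac1{s^2}-\frac1{\sinh^2s}\Big)=3(F/s)' .
\]
Here we used $\sinh^2s\ge s^2+s^4/3$.

By \eqref{N}, the second inequality is equivalent to $(s-N_0)(s+f_\tau)\le s^2-\tau^2$, that is, to
\[
s(f_\tau-N_0)\le N_0f_\tau-\tau^2=N_0f_0 .
\]
It suffices to show that $f_\tau\le N_0$, or equivalently that $f_\tau(f_\tau-f_0)\le\tau^2$. This is clear in the even case. In the odd case, $f_\tau^2-\tau^2=\tau^2/\sinh^2\tau\le1\le f_\tau$.
\end{proof}

Equip $V_1$ with the inner product $[y,v]=(y',v')+\tau^2(y,v)$. Let $T$ be the self-adjoint operator in $V_1$ associated with the closed form
\[
(Ly,(L+\tau^2)v)=(y'',v'')+\tau^2(y',v'),\qquad y,v\in V_2 .
\]
It is positive and has a bounded inverse. For $y\in V_1$ and $s>0$, the function $\gamma=(T+s^2)^{-1}y\in V_2$ satisfies
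\begin{equation}\label{res}
(L+s^2)\gamma=y-\theta_s(y)e_\tau\quad\text{in }(-1,1),\qquad\theta_s(y):=N_s(y,e_s).
\end{equation}
Indeed, the solution of this differential equation with $\gamma(\pm1)=0$ lies in $V_2$ by \eqref{G1}. Pairing the equation with $(L+\tau^2)v$, $v\in V_2$, removes $e_\tau$ and gives the weak form of $(T+s^2)\gamma=y$.

The next lemma is the main estimate. Its analogue on a half-line follows from Szeg\H{o}'s inequality in prediction theory. On an interval, the interaction of the two ends is controlled by Lemma \ref{elem}.

\begin{lemma}\label{key}
Let $s,\lambda>0$, $y\in V_2$, and $b=(L+\tau^2)y$. Then
\[
\langle R_sb,(L-\lambda^2)y\rangle+\frac{\lambda^4}{s^2}\,[(T+\lambda^2)^{-1}y,y]\ge0 .
\]
\end{lemma}

\begin{proof}
The first term equals $[y,y]-(s^2+\lambda^2)\langle b,R_sy\rangle$. Extend \eqref{res} by zero, apply $R_s$, and pair with $b$. Using \eqref{G3} with $y$ in place of $b$ and $r=\tau$, we obtain
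\[
\langle b,R_sy\rangle-[(T+s^2)^{-1}y,y]=\theta_s(y)(R_sb,e_\tau)=\frac{s+f_\tau}{N_s(s+f_s)}\,\theta_s(y)^2 .
\]
Put $r=\lambda^2/s$ and
\[
S=1-\frac{s^2+\lambda^2}{T+s^2}+\frac{r^2}{T+\lambda^2}=\frac{T(T+r^2)}{(T+s^2)(T+\lambda^2)} .
\]
This operator is bounded, positive, and boundedly invertible. The assertion becomes
\begin{equation}\label{goal}
\theta_s(y)^2\le\frac{N_s(s+f_s)}{(s^2+\lambda^2)(s+f_\tau)}\,[Sy,y].
\end{equation}

Let $z=N_0\tau^{-2}(e_0-e_\tau)\in V_1$, so that $[z,v]=N_0(e_0,v)$ for $v\in V_1$. Pair \eqref{res} with $e_0$ and use $(L\gamma,e_0)=0$. This gives
\begin{equation}\label{theta}
\theta_s(v)=[z,T(T+s^2)^{-1}v]\qquad\forall\,v\in V_1,\ s>0 .
\end{equation}
By \eqref{G1} and \eqref{N}, $s^2(e_0,e_s)=f_s-f_0=(s^2-\tau^2)/N_s+\tau^2/N_0$. Hence
\[
\theta_s(z)=N_sN_0\tau^{-2}\big((e_0,e_s)-N_s^{-1}\big)=\frac{N_s-N_0}{s^2},
\]
and likewise with $r$ in place of $s$. Since $\lambda^2=sr$,
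\[
\frac{T^2}{(T+s^2)^2}\,S^{-1}=\frac1{s+r}\Big(\frac{sT}{T+s^2}+\frac{rT}{T+r^2}\Big).
\]
The Cauchy--Schwarz inequality in \eqref{theta} now yields
\[
\theta_s(y)^2\le\frac{s\theta_s(z)+r\theta_r(z)}{s+r}\,[Sy,y]\le\frac{N_s-N_0+s}{s^2+\lambda^2}\,[Sy,y],
\]
where $r\theta_r(z)\le1$ is the first inequality of Lemma \ref{elem}. The second inequality of that lemma gives \eqref{goal}.
\end{proof}

\subsection{Uniqueness for a single plate}

\begin{theorem}\label{one}
Let $d=1$ and let $P$ be a bounded interval. For all $K>0$, $\beta>0$, $\sigma\ge0$, and $0<h\le\infty$, there is no trapped mode, and the scattering problem is well-posed.
\end{theorem}

\begin{proof}
Choose the origin and the unit of length so that $P=(-1,1)$. By Lemmas \ref{fred} and \ref{reduce}, it suffices to show that \eqref{red} has no solution $b\ne0$. Suppose that it has one. Passing to the even or odd part of $\Re b$ or $\Im b$, we may assume that $b\in V_0$. Then $u=b+\int R_sb\dd\chi(s)$, with convergence in $L^2$, and
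\begin{equation}\label{red1}
(Lu,Lv)+c_1(b,Lv)+c_0(b,v)-\lambda^4(u,v)=0
\end{equation}
for all $v\in H^2(-1,1)$ of the same parity.

If $\lambda=0$, then \eqref{red1} says that $n=1_P(Lu+c_1b)$ satisfies $Ln=-c_0b$ on $\R$. Hence $n\in V_2$, and
\[
(n,n)=(u,Ln)+c_1(b,n)=-c_0\langle X(L)b,b\rangle-c_1c_0^{-1}(n',n')<0,
\]
which is impossible. From now on $\lambda>0$. Define $E(s)=(b,e_s)$ for $s\ge0$.

\emph{Step 1: $E$ has at most one positive zero.} Suppose that $s_1\ne s_2$ are positive zeros. By \eqref{G2}, the function
\[
v=R_{s_1}R_{s_2}b=\frac{R_{s_1}b-R_{s_2}b}{s_2^2-s_1^2}\in H^4(\R)
\]
vanishes outside $P$. Thus $(Lu,Lv)=\langle u,L^2v\rangle$, and \eqref{red1} becomes
\[
\int_\R\frac{t^2X(t)+c_1t+Y(t)}{(t+s_1^2)(t+s_2^2)}\,|\hat b|^2\dd\xi=0,\qquad t=\xi^2 .
\]
The weight is positive by Lemma \ref{symbol}, which contradicts $b\ne0$.

\emph{Step 2: $E$ changes sign.} By \eqref{G3} with $r=0$,
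\[
s^2(R_sb,e_0)=E(0)-\frac{s+f_0}{s+f_s}E(s).
\]
Taking $v=e_0$ in \eqref{red1}, we therefore get
\[
Y_0E(0)+\lambda^4\int\frac{s+f_0}{s^2(s+f_s)}\,E(s)\dd\chi(s)=0 .
\]
Here $Y_0>0$, the support of $\chi$ is infinite, and $E$ has at most one positive zero. Hence $E$ takes both signs.

\emph{Step 3: a positive factor.} Let $\tau$ be the positive zero of $E$, and use this value in the preceding subsection. Replacing $b$ by $-b$ if necessary, we have $(\tau-s)E(s)\ge0$. By \eqref{G2}, $y=R_\tau b$ belongs to $V_2$. Since $E(s)=(\tau^2-s^2)(y,e_s)$, it follows that $(y,e_s)\ge0$ for all $s\ge0$. Together with $(b,e_\tau)=0$ and \eqref{G3}, this gives
\begin{equation}\label{signs}
\theta:=\theta_\lambda(y)\ge0,\qquad(u,e_\tau)=\int\frac{s+f_\tau}{s+f_s}\,(y,e_s)\dd\chi(s)\ge0 .
\end{equation}

\emph{Step 4: the test function.} Let $\gamma=(T+\lambda^2)^{-1}y$ and $v=\gamma-\theta\tau^{-2}e_\tau$. By \eqref{res}, $Lv=y-\lambda^2\gamma\in V_2$. Integrating by parts and using \eqref{res} again, we find
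\begin{align*}
(Lu,Lv)-\lambda^4(u,v)&=(u,Ly)-\lambda^2(u,(L+\lambda^2)\gamma)+\lambda^4\tau^{-2}\theta\,(u,e_\tau)\\
&=(u,(L-\lambda^2)y)+(\lambda^2+\lambda^4\tau^{-2})\,\theta\,(u,e_\tau).
\end{align*}
Moreover,
\[
(b,Lv)=[T(T+\lambda^2)^{-1}y,y]\ge0,\qquad(b,v)=[\gamma,y]>0 .
\]
Insert these relations into \eqref{red1}, and use \eqref{signs} and $c_0=Y_0+\lambda^4+\lambda^4\int s^{-2}\dd\chi$. The result is
\begin{align*}
0\ge{}&Y_0[\gamma,y]+\Big\{(b,(L-\lambda^2)y)+\lambda^4[\gamma,y]\Big\}\\
&+\int\Big\{\langle R_sb,(L-\lambda^2)y\rangle+\frac{\lambda^4}{s^2}[\gamma,y]\Big\}\dd\chi(s).
\end{align*}
The first bracket is the quadratic form at $y$ of
\[
T-\lambda^2+\lambda^4(T+\lambda^2)^{-1}=T^2(T+\lambda^2)^{-1}\ge0 .
\]
The second bracket is nonnegative by Lemma \ref{key}. Since $Y_0[\gamma,y]>0$, we have reached a contradiction.
\end{proof}

\subsection{Trapped modes for two plates}

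Theorem \ref{one} does not extend to several plates. We show this with the wide-spacing idea, which was used for submerged cylinders in \cite{P02} and made rigorous for acoustic waveguides in \cite{CP19}. Theorem \ref{one} supplies the nondegeneracy that the argument needs.

\begin{theorem}\label{two}
Let $d=1$, $K>0$, and $0<h\le\infty$. There are $\beta,\sigma>0$ and $\delta>l>0$ such that the pair of plates $P=\{x:\delta-l<|x|<\delta+l\}$ has a trapped mode.
\end{theorem}

\begin{proof}
The convolution kernel of $\mathcal G$ is $\Gamma(x)+{\rm i}\alpha\cos kx$, where $\alpha=c_*/(2k)$ and
\[
\Gamma(x)=-\alpha\sin k|x|+\Gamma_1(x),\qquad\Gamma_1(x)=\int\frac{e^{-s|x|}}{2s}\dd\mu(s).
\]
The function $\Gamma_1$ is positive and integrable, and it decreases to zero as $|x|$ grows. Let $I=(-l,l)$ and $\delta>l$. Let $B$, $B_\delta$, and $B_*$ be the real symmetric operators on $L^2(I)$ with the respective kernels
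\[
\Gamma(x-y),\qquad\Gamma(x-y)+\Gamma(x+y+2\delta),\qquad\Gamma(x-y)-\alpha\sin k(x+y).
\]
By the Schur test, their norms are at most $2\int_I(\alpha+\Gamma_1)\dd x$. Fix $l$ so small that this number is at most $1/(2K)$.

Let $A$ be the free beam operator, associated with $\int_Iw''\bar v''\dd x$ on $H^2(I)$. Its least positive eigenvalue $\Lambda$ is simple and has an even normalized eigenfunction $w_0$. For a real symmetric operator $C$ with $\|KC\|\le1/2$, we have $\|(1+KC)^{-1}\|\le2$. By perturbation theory, we can fix $\beta>2/\Lambda$ so large that the following holds for all such $C$. The operator
\[
A_C=\beta A+(1+KC)^{-1}
\]
has exactly one eigenvalue $\sigma_C$ in $[\beta\Lambda-2,\beta\Lambda+2]$. This eigenvalue is simple and has a real normalized eigenfunction $w_C$ with $(w_C,w_0)_I>1/2$, which depends continuously on $C$. With $p_C=(1+KC)^{-1}w_C$, we have
\begin{equation}\label{eig}
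\beta Aw_C+p_C=\sigma_Cw_C,\qquad w_C=p_C+KCp_C .
\end{equation}

Consider the continuous real function
\[
F(\delta)=\int_Ip_{B_\delta}(x)\cos k(x+\delta)\dd x .
\]
Suppose that $F(\delta)=0$. Translate $w_{B_\delta}$ and $p_{B_\delta}$ to $I+\delta$ and extend them evenly. The kernel $\cos k(x-y)$ annihilates the extension of $p_{B_\delta}$. Hence \eqref{eig} gives a nonzero solution of \eqref{plate} and \eqref{scat} with $\phi^i=0$ and $\sigma=\sigma_{B_\delta}$, and Lemma \ref{fred} gives a trapped mode. It remains to find a zero of $F$.

For $\delta_n=n\pi/k$, we have $B_{\delta_n}\to B_*$ in norm. Writing $p_*=p_{B_*}$, we obtain
\[
(-1)^nF(\delta_n)\to(p_*,\cos kx)_I .
\]
Suppose that this limit is zero. Then $(B_*-B)p_*=-\alpha(p_*,\sin kx)_I\cos kx$ is even. By \eqref{eig}, the odd part of $w_{B_*}$ lies in the kernel of $A_B-\sigma_{B_*}$. The only eigenfunction of $A_B$ with eigenvalue in the above interval is $w_B$. It is even, because $A_B$ commutes with reflection and $(w_B,w_0)_I\ne0$. Thus $w_{B_*}$ and $p_*$ are even, and $B_*p_*=Bp_*=\mathcal Gp_*$ on $I$. Then \eqref{eig} gives a nonzero homogeneous solution for the single plate $I$, contrary to Theorem \ref{one}.

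The limit is therefore nonzero, and $F$ vanishes in $(\delta_n,\delta_{n+1})$ for every large $n$.
\end{proof}

\section{The three-dimensional problem}\label{S6}

Let $d=2$. We impose the conditions
\begin{equation}\label{range}
\sigma\le\frac12,\qquad\frac k\kappa\le r_0:=\frac{3(1+\nu)}{1-\nu},
\end{equation}
which do not involve $P$. The second one holds whenever $\beta k^4\le r_0^4(r_0-1)$. Indeed, if $r=k/\kappa>r_0$, then $K/G(\kappa^2)\ge r$, so \eqref{disp} gives $\beta\kappa^4\ge r-1$ and $\beta k^4\ge r^4(r-1)$.

For example, the data of \cite[Table 1]{AHNR} for ice one meter thick give $\nu=0.33$, $\beta\approx6.52\times10^4\,{\rm m}^4$, and $\sigma/K\approx0.895\,{\rm m}$. On deep water, \eqref{range} then holds for $K\le0.555\,{\rm m}^{-1}$, which includes all periods above $2.7$ seconds.

\begin{lemma}\label{par}
Let $\eta=(1-\nu)/(1+\nu)$. Under \eqref{range}, we have for all $t\ge0$
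\[
\lambda^4c_1^2\le4Y^2,\qquad c_1^2\Big(\eta+\frac{\lambda^4X}{c_0}\Big)<4XY .
\]
\end{lemma}

\begin{proof}
Put $r=k/\kappa$ and $Z=\beta\kappa^4X_0$. By \eqref{const},
\[
\beta c_0=1+Z,\qquad\beta c_1^2=ZX_0,\qquad\beta Y_0=r^2,\qquad Z=r^2-1+\sigma X_0 .
\]
Since $X_0\le1+r$, we have $0<Z\le(1+r)(r-\frac12)\le\frac98r^2$. In particular, $r>\frac12$ and $1+r\le3r$. Using also $r-\frac12\le\frac12r^2$, we obtain the first inequality from
\[
\beta^2\lambda^4c_1^2=\sigma ZX_0\le\tfrac12(1+r)^2(r-\tfrac12)\le\tfrac94r^4\le4\beta^2Y^2 .
\]

The second inequality reads
\[
ZX_0\Big(\eta+\frac{\sigma X}{1+Z}\Big)<4X(1+Z-\sigma X).
\]
The left side is affine in $X$ and the right side is concave, so it suffices to check $X=X_0$ and $X=1$. At $X=X_0$, the right side is $4r^2X_0$. The left side is at most $2ZX_0\le\frac94r^2X_0$, because $\eta\le1$ and $\sigma X_0<1+Z$.

At $X=1$, the left side is less than $\eta ZX_0+X_0/2$, and the right side is at least $2+4Z$. We therefore need
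\[
(4-\eta X_0)Z\ge X_0/2-2 .
\]
If $r\le3$, this follows from $X_0\le4$. If $r>3$, then $\eta\le3/r$ by \eqref{range}, and
\[
(4-\eta X_0)Z\ge(1-3/r)(r^2-1)\ge(r-3)/2\ge X_0/2-2 .\qedhere
\]
\end{proof}

We next express the bending energy in Fourier variables. Let $u\in H^2(P)$, and let $\mathcal E(\xi)$ be the Fourier transform of the matrix $-1_P\nabla^2u$. With $e=\xi/|\xi|$ and a unit vector $e_\perp$ orthogonal to $e$, define
\[
\varepsilon=e_\perp^\top\mathcal Ee_\perp,\qquad\zeta=e^\top\mathcal Ee+\nu\varepsilon .
\]
Write $t=|\xi|^2$. Plancherel's theorem gives, for every Schwartz function $v$,
\begin{equation}\label{strain}
\begin{gathered}
\widehat{1_PLu}=\zeta+(1-\nu)\varepsilon,\qquad a(u,v)=\int t\,\zeta\,\overline{\hat v}\dd\xi,\\
a(u,u)\ge\int\big(|\zeta|^2+(1-\nu^2)|\varepsilon|^2\big)\dd\xi .
\end{gathered}
\end{equation}
In the inequality, we have dropped the term $2(1-\nu)|e^\top\mathcal Ee_\perp|^2$.

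\begin{theorem}\label{three}
Let $d=2$ and $0<h\le\infty$, and assume \eqref{range}. There is no trapped mode in either of the following cases:
\begin{itemize}
\item[(i)] floes: $P$ is bounded and $\R^2\setminus\overline P$ is connected;
\item[(ii)] polynyas: $\R^2\setminus P$ is bounded and $P$ is connected.
\end{itemize}
In case (i), the scattering problem is well-posed.
\end{theorem}

\begin{proof}
(i) Suppose that there is a trapped mode, and take $b$ and $u$ from Lemma \ref{reduce}. Let $\zeta$ and $\varepsilon$ be associated with $u|_P$. Put $M=\zeta+c_1\hat b$, and let $O$ be the Fourier transform of $(1-1_P)u$. Thus $1_Pu$ has the transform $X\hat b-O$, and
\[
\|u\|^2_{L^2(P)}=\int\big(X^2|\hat b|^2-|O|^2\big)\dd\xi .
\]
Testing \eqref{red} with Schwartz functions gives
\begin{equation}\label{mom}
tM+Y\hat b+\lambda^4O=0 .
\end{equation}
Testing it with $v=u$, taking the real part, and using \eqref{strain}, we get $\int(Q_1+Q_2)\dd\xi\le0$, where
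\begin{align*}
Q_1&=|M|^2-c_1\Re(\hat b\overline M)+\lambda^4|O|^2,\\
Q_2&=(1-\nu^2)|\varepsilon|^2+(1-\nu)c_1\Re(\hat b\bar\varepsilon)+XY|\hat b|^2 .
\end{align*}
By \eqref{mom} and the first inequality of Lemma \ref{par},
\[
Q_1=\Big(1+\frac{c_1t}Y\Big)|M|^2+\frac{c_1\lambda^4}Y\Re(O\overline M)+\lambda^4|O|^2\ge0 .
\]
Minimization over $\varepsilon$ gives $Q_2\ge(XY-\eta c_1^2/4)|\hat b|^2$. The coefficient is positive by the second inequality of Lemma \ref{par}. Hence $b=0$, a contradiction. Well-posedness follows from Lemma \ref{fred}.

(ii) Here the wave to be removed propagates under the plate. Let $\phi$ be a trapped mode, let $q=p/\beta$, and consider the distribution
\[
U=c_1Lw+c_0w-X(L)q .
\]
It is square integrable in $P$. From $\beta W(L)q=(L-k^2)w$ and \eqref{const}, we obtain
\[
(L-\kappa^2)U=c_1(L^2w-\lambda^4w+q).
\]
The right side vanishes in $P$ by \eqref{plate}. Hence $U=0$ in $P$ by Rellich's lemma.

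Let $\zeta$ and $\varepsilon$ be associated with $w|_P$. Let $V$ and $J$ be the Fourier transforms of $1_Pw$ and $\lambda^41_Pw-q$, both of which vanish outside $P$. By \eqref{plate} and \eqref{strain},
\[
J=t\zeta,\qquad\int J\overline V\dd\xi=a(w,w).
\]
The function $c_11_PLw+c_01_Pw-X(L)q\in L^2(\R^2)$ vanishes in $P$. Its transform is
\[
c_1\big(\zeta+(1-\nu)\varepsilon\big)+YV+XJ,
\]
which is therefore orthogonal to $J+\lambda^4V$. In the real part of this orthogonality relation, the terms containing $J\overline V$ add up to $c_0a(w,w)$, since $Y+\lambda^4X=c_0$. We drop $c_1\zeta\bar J=c_1t|\zeta|^2\ge0$ and use \eqref{strain}. This gives $\int(Q_3+Q_4)\dd\xi\le0$, where
\begin{align*}
Q_3={}&X|J|^2+(1-\nu)c_1\Re(\varepsilon\bar J)+(1-\nu^2)Y|\varepsilon|^2,\\
Q_4={}&\lambda^4\big\{Y|V|^2+(1-\nu)c_1\Re(\varepsilon\overline V)+(1-\nu^2)X|\varepsilon|^2\big\}
+\lambda^4c_1\Re(\zeta\overline V)+c_0|\zeta|^2 .
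\end{align*}
Minimizing over $\varepsilon$ and $\zeta$, we find
\[
Q_3\ge\Big(X-\frac{\eta c_1^2}{4Y}\Big)|J|^2,\qquad
Q_4\ge\lambda^4\Big(Y-\frac{\eta c_1^2}{4X}-\frac{\lambda^4c_1^2}{4c_0}\Big)|V|^2 .
\]
Both parentheses are positive by Lemma \ref{par}. Thus $\hat q=\lambda^4V-J=0$. It follows that $(G-K)\hat\phi=0$, so $\phi=0$, a contradiction.
\end{proof}

\section{Conclusion}\label{S7}

We have shown that two-dimensional scattering by one uniform floating plate with free edges is well-posed at every frequency and every depth, and that two plates can trap a wave. In three dimensions, floes and polynyas of arbitrary shape trap no wave under the conditions \eqref{range}.

The three-dimensional result is not a result for all frequencies. The conditions \eqref{range} are used only in Lemma \ref{par}, and we do not claim that they are sharp. Whether a single floe or polynya can trap a wave outside this range remains open.

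\end{document}
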